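\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\e}{\epsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[The supercritical Neumann Lane-Emden system]{Concentrating solutions to the slightly supercritical Neumann Lane-Emden system in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pure Neumann problem
\[
-\Delta u=|v|^{p_\e-1}v,\quad -\Delta v=|u|^{q_\e-1}u\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,
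\]
where $(p_\e,q_\e)$ approaches a point $(p,q)$, $p\le q$, of the critical hyperbola from the supercritical side. For $n\ge3$ and $p\ge\frac3{n-2}$ we show that every smooth bounded domain in $\R^n$ carries a solution with two boundary bubbles of opposite signs. If $q<n$, it also carries a solution with a single bubble. No symmetry or nondegeneracy is assumed, and the result is new even for the single equation.

In the ball with $n\ge4$ we obtain concentrating solutions at every point of the hyperbola. Two antipodal bubbles are impossible when $p$ is close to $\frac2{n-2}$, and we use many bubbles on two circles instead.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the Neumann problem
\begin{equation}\label{eq1}
\begin{cases}
-\Delta u=|v|^{p_\e-1}v&\text{in }\Omega,\\
-\Delta v=|u|^{q_\e-1}u&\text{in }\Omega,\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega.
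\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge3$, is a smooth bounded domain, $p_\e=p+\alpha\e$, $q_\e=q+\beta\e$ with $\e>0$ small, and
\begin{equation}\label{pq}
\frac1{p+1}+\frac1{q+1}=\frac{n-2}n,\qquad 0<p\le q,\qquad \mu:=\frac{\alpha}{(p+1)^2}+\frac{\beta}{(q+1)^2}>0 .
\end{equation}
Thus $\frac2{n-2}<p\le\frac{n+2}{n-2}$, and $(p_\e,q_\e)$ lies on the supercritical side of the critical hyperbola. Integrating the equations gives the compatibility conditions
\[
\int_\Omega|u|^{q_\e-1}u=\int_\Omega|v|^{p_\e-1}v=0,
\]
so both components of a nontrivial solution change sign.

Least energy solutions exist below the hyperbola when $pq\neq1$ \cite{ST,SST}, and on a part of the hyperbola \cite{CK,PScT}. The first supercritical result is due to Pistoia, Salda\~na and Tavares \cite{PSaT}. For the single equation in a ball with $n\ge4$, they found an odd solution with two antipodal bubbles. They left open the case of domains without symmetry, the dimension $n=3$, the existence of a solution with only one bubble, and configurations with $2N$ bubbles of alternating signs. Guo and Peng \cite{GP} extended the antipodal solution to \eqref{eq1} in the ball, for $n\ge4$, $\alpha,\beta>0$ and
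\[
1<p_n:=\frac{2n+1+\sqrt{(2n+1)^2-24(n-2)}}{4(n-2)}<p<\frac{n+2}{n-2}
\]
(the value $p=\frac n{n-2}$ is covered there by a remark). In both papers oddness makes the compatibility conditions automatic. These conditions disappear if $-\Delta$ is replaced by $-\Delta+c$ with $c>0$. For that operator, positive solutions concentrating at critical points of the mean curvature were built in \cite{dPMP,RW} for the equation and, on the subcritical side, in \cite{PS} for the system.

\medskip
To state our results we recall the limit problem. The system $-\Delta U=V^p$, $-\Delta V=U^q$ in $\R^n$ has a unique positive radial ground state with $U(0)=1$ \cite{Lions,HV}. It generates the bubbles
\[
U_{\xi,\delta}(x)=\delta^{-\frac n{q+1}}U\Big(\frac{x-\xi}\delta\Big),\qquad V_{\xi,\delta}(x)=\delta^{-\frac n{p+1}}V\Big(\frac{x-\xi}\delta\Big).
\]
We say that solutions $(u_\e,v_\e)$ \emph{concentrate} at points $\xi_i=\xi_{i,\e}\in\partial\Omega$, with signs $\tau_i=\pm1$ and rate $\delta=\delta_\e\to0$, if
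\[
\Big\|u_\e-\sum_i\tau_iU_{\xi_i,\delta}\Big\|_{L^{q+1}(\Omega)}+\Big\|v_\e-\sum_i\tau_iV_{\xi_i,\delta}\Big\|_{L^{p+1}(\Omega)}\to0,
\]
if $\delta^{\frac n{q+1}}u_\e$ and $\delta^{\frac n{p+1}}v_\e$ are uniformly bounded, and if $|\xi_i-\xi_{i'}|/\delta\to\infty$ for $i\ne i'$.

Let $H$ be the mean curvature of $\partial\Omega$, equal to $1$ for the unit ball. Set
\[
\gamma=(n-2)p-2=\frac{n(p+1)}{q+1},\qquad \A=\int_{\R^n_+}U^{q+1}=\int_{\R^n_+}V^{p+1},\qquad m_*=\int_{\R^n_+}U^q .
\]
For $\gamma\ge1$, that is for $p\ge\frac3{n-2}$, let
\[
\kappa(\delta)=\frac{2|S^{n-2}|}{n+1}\,\delta\int_0^{1/\delta}r^nU'(r)V'(r)\,dr .
\]
Given a constant $\mathcal H>0$, the rate $\delta_\e$ will be the small solution of
\begin{equation}\label{rate}
\mathcal H\,\kappa(\delta_\e)=\hat\e:=n\mu\A\,\e .
\end{equation}
It has order $\e$ if $n\ge4$ and $\gamma>1$, order $\e/\log^2\e$ if $n=p=3$, and order $\e/|\log\e|$ in the other cases with $\gamma\ge1$.

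Our main result reads as follows.

\begin{Thm}\label{th1}
Assume \eqref{pq} with $n\ge3$ and $p\ge\frac3{n-2}$. Let $\Omega$ be any smooth bounded domain, and let $\delta_\e$ be given by \eqref{rate} with $\mathcal H=\max_{\partial\Omega}H>0$.
\begin{enumerate}
\item[(i)] For all small $\e>0$, problem \eqref{eq1} has a classical solution, and these solutions concentrate with rate $\delta_\e$ at two points with opposite signs.
\item[(ii)] If $q<n$, then for all small $\e>0$ there is another classical solution, and these solutions concentrate with rate $\delta_\e$ at a single point.
\end{enumerate}
In both cases $H(\xi_{i,\e})\to\max_{\partial\Omega}H$ for each $i$.
\end{Thm}

For $n\ge5$ this covers every $p\ge1$, and for $n\geq 6$ some sublinear exponents as well. In the ball we reach the whole hyperbola.

\begin{Thm}\label{th2}
Assume \eqref{pq} and let $\Omega=B_1(0)$.
\begin{enumerate}
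\item[(i)] Let $n\ge4$ and $\R^n=\mathbb C\times\mathbb C\times\R^{n-4}$. For every $(p,q)$, every large $N$ and all small $\e$, there are solutions concentrating with sign $+$ at the $N$ points $(z,0,0)$ and with sign $-$ at the $N$ points $(0,z,0)$, where $z^N=1$.
\item[(ii)] Let $n\ge3$, $p\ge\frac3{n-2}$ and $N\ge1$. For all small $\e$ there are solutions concentrating with alternating signs at $2N$ equally spaced points of a great circle.
\item[(iii)] For $n\ge3$ there is $p_*>\frac2{n-2}$ with the following property. If $p<p_*$, no sequence of solutions that are odd in $x_n$ and even in the other variables concentrates at $\pm e_n$ as $\e\to0$, at any rate.
\end{enumerate}
\end{Thm}

Theorem \ref{th2} follows from a general criterion. A \emph{symmetric configuration} consists of a finite group $\Gamma\subset O(n)$ preserving $\Omega$, a surjective homomorphism $\tau:\Gamma\to\{\pm1\}$, and a point $\xi_1\in\partial\Omega$ whose stabilizer lies in $\ker\tau$ and fixes no nonzero tangent vector at $\xi_1$. The points $\xi_1,\dots,\xi_k$ of the orbit inherit signs $\tau_i$. A function $w$ is \emph{equivariant} if $w(\mathsf gx)=\tau(\mathsf g)w(x)$ for all $\mathsf g\in\Gamma$.

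If $\gamma\ge1$, put $\mathcal H=H(\xi_1)$. If $\gamma<1$, let $G$ be the Neumann Green function, $\mathcal G=\sum_i\tau_iG(\cdot,\xi_i)$ and $c_n=((n-2)|S^{n-1}|)^{-1}$, and put
\begin{equation}\label{F}
\mathcal H=\lim_{t\to0}\Big(\int_{\Omega\setminus\bigcup_iB_t(\xi_i)}|\mathcal G|^{p+1}-\frac{k|S^{n-1}|(2c_n)^{p+1}}{2\gamma\,t^{\gamma}}\Big),\qquad \kappa(\delta)=\frac{n\,m_*^{p+1}}{k(q+1)}\,\delta^\gamma .
\end{equation}
The limit exists by Lemma \ref{lemG}(iii) below.

\begin{Thm}\label{th3}
Assume \eqref{pq} with $n\ge3$, and fix a symmetric configuration. If $\mathcal H>0$, then for all small $\e$ there are equivariant classical solutions concentrating at $\xi_1,\dots,\xi_k$ with the signs $\tau_i$ and the rate \eqref{rate}. If $\gamma<1$ and $\mathcal H<0$, no sequence of equivariant solutions concentrates at these points with these signs.
\end{Thm}

\begin{Rem}\rm
If $p=q$ and $\alpha=\beta$, testing the difference of the equations with $u-v$ gives $u=v$. In this case $q<n$ for every $n\ge4$. Hence Theorems \ref{th1} and \ref{th2}(ii) answer the questions from \cite{PSaT} listed above, the one on a single bubble for $n\ge4$. Since $p_n>\frac3{n-2}$, the case $N=1$ of Theorem \ref{th2}(ii) recovers the solutions of \cite{GP}. By part (iii), their theorem does not extend to the whole hyperbola.

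One range is not settled here. For $p<\frac3{n-2}$ we need symmetry, and we do not know whether every domain carries a solution. In particular, we do not decide this for the three-dimensional ball with $2<p<3$.
\end{Rem}

\begin{Rem}\rm
Without symmetry, the compatibility conditions are met by adding constants to the bubbles. For one bubble this costs an energy of order $\delta^{n/q}$, which is negligible against the curvature term only if $q<n$. For $q\ge n$ the masses of two bubbles have to balance. Since $H$ may have a single maximum point, we allow the two bubbles to approach each other and use their repulsion.

We do not use a Lyapunov-Schmidt reduction or the nondegeneracy result of \cite{FKP}. We find a critical point of a penalized dual functional, and then show that the penalization vanishes. The dual formulation comes from \cite{CK,ST,PScT}. Penalization and deformation near approximate solutions go back to \cite{dPF,BJ}. The quantity \eqref{F} is related to the iterated Green functions of \cite{ChK,KP}. Bubbles on linked circles appear for the Yamabe equation in \cite{dPMPP}.
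\end{Rem}

Section 2 contains the expansions of the projected bubbles and the Ansatz. In Section 3 we find a critical point of the penalized functional. In Section 4 we determine its parameters and prove the theorems. The basic estimates and the computation of the leading terms are in the appendix.

\section{Projections and Ansatz}

Limits are taken along an arbitrary sequence $\e\to0$ (or $\delta\to0$), and we pass to subsequences freely. We write $O(\delta^\infty)$ for a quantity smaller than every power of $\delta$. Balls centred on $\partial\Omega$ are intersected with $\Omega$. Put
\[
\bp=\frac{p+1}p,\qquad\bq=\frac{q+1}q<2,\qquad\varsigma=\frac{p+1}{\bq}>1,\qquad E=\frac2n\A .
\]

\subsection{Properties of the bubbles}
Let $G_0$ and $K_0$ be the Neumann Green function and Green operator of $\R^n_+$.

\begin{Lem}\label{lemU}
{\rm(i) \cite{HV}} As $r\to\infty$, $r^{n-2}V(r)$ has a positive limit. So does $r^\gamma U$ if $\gamma<n-2$, $r^{n-2}U/\log r$ if $\gamma=n-2$, and $r^{n-2}U$ if $\gamma>n-2$.

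{\rm(ii) \cite{Lieb,HV}} For $g\in L^{\bq}(\R^n_+)$ we have $\|K_0g\|_{p+1}^{p+1}\le\A\,(\|g\|_{\bq}^{\bq}/\A)^{\varsigma}$. Equality holds only for multiples of $U^q_{\xi,\delta}$ with $\xi\in\partial\R^n_+$.
\end{Lem}

Part (ii) is the sharp Hardy-Littlewood-Sobolev inequality applied to the even extension of $g$. By (i) and the radial equations, $-rU'/U$ and $-rV'/V$ have positive limits, and $|\nabla^jU|\le C(1+r)^{-j}U$ for $j\le2$. The same bound holds for $V$. Also $U^q=O(r^{-n-s})$ for some $s>0$.

For $\xi\in\partial\Omega$ and $j=0,1$ set
\[
m=\delta^{\frac n{q+1}},\quad \tilde m=\frac{U(1/\delta)}m,\quad \omega=\delta+|x-\xi|,\quad \I_jh(x)=\int_\Omega\frac{|h(y)|\,dy}{|x-y|^{n-2+j}} .
\]
Direct integration gives, in $\Omega$,
\begin{gather}
\int U_{\xi,\delta}^q\approx\int V_{\xi,\delta}\approx\inf V_{\xi,\delta}\approx m,\qquad
\int V_{\xi,\delta}^p\approx\int U_{\xi,\delta}\approx\inf U_{\xi,\delta}\approx\tilde m,\label{mass}\\
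\I_j(V_{\xi,\delta}^p+\tilde m)\le CU_{\xi,\delta}\,\omega^{-j},\qquad \I_j(U_{\xi,\delta}^q+m)\le CV_{\xi,\delta}\,\omega^{-j}.\label{conv}
\end{gather}
In particular $m^p\le C\tilde m$ and $\tilde m^q\le Cm$. We have $m^{\bq}=\delta^{n/q}$, while $\tilde m^{\bp}$ has order $\delta^\gamma$, $\delta^{n-2}|\log\delta|^{\bp}$ or $\delta^{n/p}$ in the three cases of Lemma \ref{lemU}(i). If $\gamma\ge1$, then $\kappa(\delta)\approx\delta\int_0^{1/\delta}U$, the function $\kappa(\delta)/\delta$ is slowly varying, and
\begin{equation}\label{small}
\delta\le C\kappa(\delta),\quad m\tilde m=o(\kappa(\delta)),\quad \tilde m^{\bp}=O(\delta^{3/5}),\quad \tilde m^{\bp}=o(\kappa(\delta))\ \text{ unless } n=3<p .
\end{equation}
Note that $q\le n$ implies $n\ge4$ and $\gamma>1$.

\subsection{Expansions of the projections}
Let $Kh=\int_\Omega G(\cdot,y)h(y)\,dy$. This is the solution with mean zero of $-\Delta w=h-|\Omega|^{-1}\int h$, $\partial_\nu w=0$.

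Fix $r_0>0$ small. Near $\xi\in\partial\Omega$ we use Euclidean coordinates centred at $\xi$ in which $\Omega\cap B_{8r_0}$ is given by $x_n>\rho(x')$, with $\rho(0)=0$, $\nabla\rho(0)=0$ and $\Delta\rho(0)=(n-1)H(\xi)$. The map $\Theta(x)=(x',x_n-\rho(x'))$ flattens the boundary and preserves volume. For $h$ supported in $B_{2r_0}(\xi)$ let $\hat h=h\circ\Theta^{-1}$, extended by zero. The next three lemmas are proved in the appendix.

\begin{Lem}\label{lemG}
For $j=0,1$, uniformly in $\xi\in\partial\Omega$:
\begin{enumerate}
\item[(i)] $|\nabla_x^jG(x,y)|\le C|x-y|^{2-n-j}$ and $G(x,y)\ge c|x-y|^{2-n}-C$;
\item[(ii)] $\nabla_x^j[G(x,y)-G_0(\Theta x,\Theta y)]=o(|x-y|^{2-n-j})$ as $x,y\to\xi$;
\item[(iii)] $\nabla_x^j[G(x,\xi)-2c_n|x-\xi|^{2-n}]=O(|x-\xi|^{2-n-j+\vartheta})$ for every $\vartheta<1$.
\end{enumerate}
\end{Lem}

Let $\delta\ll l\ll1$. We call a sequence $g$ a \emph{$U$-source} at $(\xi,\delta)$ if $|g|\le C(U_{\xi,\delta}^q+m)$ in $\Omega$ and $g/U^q_{\xi,\delta}\to1$ uniformly in $B_{R\delta}(\xi)$ for every $R$. We call $f$ a \emph{$V$-source} (on the scale $l$) if $|f|\le C(V^p_{\xi,\delta}+\tilde m)$ in $\Omega$ and there is $l'$ with $l\ll l'\ll1$ such that, for every $\theta>0$, eventually
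\[
|f-V_{\xi,\delta}^p|\le\theta V_{\xi,\delta}^p+C_\theta\tilde m\quad\text{in }B_{l'}(\xi).
\]

\begin{Lem}\label{lemproj}
For such $f$ and $g$ we have $cV_{\xi,\delta}-Cm\le Kg\le CV_{\xi,\delta}$ in $\Omega$. For $j=0,1$, uniformly in $B_l(\xi)$,
\begin{equation}\label{asy}
\nabla^jKf=\nabla^jU_{\xi,\delta}+o(U_{\xi,\delta}\,\omega^{-j}),\qquad \nabla^jKg=\nabla^jV_{\xi,\delta}+o(V_{\xi,\delta}\,\omega^{-j}).
\end{equation}
If $g$ is supported in $B_{2r_0}(\xi)$, the second formula also holds for $(K_0\hat g)\circ\Theta$.
\end{Lem}

\begin{Lem}\label{lemcurv}
Let $\gamma\ge1$ and $\int_{l/\delta}^{1/\delta}U=o\big(\int_0^{1/\delta}U\big)$. Put $S(x)=e_n\otimes D^2\rho(0)x'+D^2\rho(0)x'\otimes e_n$.

{\rm(i)} Let $0\le\chi\le1$ be supported in the chart, with $\chi=1$ on $B_l(\xi)$. Suppose that $|\nabla w|\le CU_{\xi,\delta}/\omega$ and $|\nabla z|\le CV_{\xi,\delta}/\omega$ on the support of $\chi$, and that $\nabla w,\nabla z$ have the expansions \eqref{asy} of $\nabla Kf,\nabla Kg$. Then for every matrix field $M=S+O(|x|^2)$,
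\[
\int\chi\,M\nabla w\cdot\nabla z=H(\xi)\kappa(\delta)+o(\kappa(\delta)).
\]

{\rm(ii)} If $f$ is a $V$-source and $g$ is a $U$-source, both supported in $B_{2r_0}(\xi)$, then
\[
\int_\Omega fKg=\int_{\R^n_+}\hat fK_0\hat g+H(\xi)\kappa(\delta)+o(\kappa(\delta)).
\]
\end{Lem}

\subsection{The Ansatz}
We treat three settings together.
\begin{itemize}
\item[(S1)] $k=1$, $\tau_1=1$ and $q<n$.
\item[(S2)] $k=2$, $\tau_1=-\tau_2=1$ and $\gamma\ge1$.
\item[(S3)] A symmetric configuration with $\mathcal H>0$. Here the points $\xi_i$ are fixed, they are at distance at least $r_0$ from each other, and all functions are equivariant.
\end{itemize}
From now on $\delta=\delta_\e$, so $\e\log\delta\to0$. If $\gamma\ge1$, define $d_\e$ by $U(d_\e/\delta)=\e$ and put $l=d_\e/|\log\delta|$. Then $\delta\ll l\ll d_\e\to0$, and $l$ satisfies the hypothesis of Lemma \ref{lemcurv}. Indeed, either $U$ is integrable on $(0,\infty)$, or $d_\e\approx|\log\delta|^{-1}$.

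\smallskip
\emph{Truncation.} Let $T=\delta^{-n}$. Put $\phi(t)=|t|^{p_\e-1}t$ and $\psi(t)=|t|^{q_\e-1}t$ for $|t|\le T$. Extend them to odd continuous functions, by multiples of $t^{p/2}$ and $t^q$ respectively for $t>T$. Uniformly in $t\in\R$,
\begin{equation}\label{trunc}
\psi(t)=(1+o(1))|t|^{q-1}t+O(\delta^\infty),\qquad|\phi(t)|\le(1+o(1))|t|^p+O(\delta^\infty),
\end{equation}
and $\phi(t)=(1+o(1))|t|^{p-1}t+O(\delta^\infty)$ for $|t|\le T$.

If $\int\phi(w+b)=0$ for a constant $b$, then splitting $\Omega$ according to whether $|w|<|b|/2$ gives $|\Omega|\phi(|b|/2)\le2\int|\phi(w)|$. The same holds for $\psi$. Hence, for sequences $w$ with bounded right-hand sides below,
\begin{equation}\label{const}
\begin{aligned}
\textstyle\int\phi(w+b)=0&\ \Longrightarrow\ |b|^p\le C\textstyle\int|w|^p+O(\delta^\infty),\\
\textstyle\int\psi(w+a)=0&\ \Longrightarrow\ |a|^q\le C\textstyle\int|w|^q+O(\delta^\infty).
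\end{aligned}
\end{equation}

\emph{The dual functional.} Let $\Phi,\Psi$ be the primitives of $\phi,\psi$ vanishing at $0$, and let $\Phi^*,\Psi^*$ be their Legendre transforms. On $X=\{g\in L^{\bq}(\Omega):\int g=0\}$ set
\[
J(g)=\int_\Omega\Psi^*(g)-\min_{b\in\R}\int_\Omega\Phi(Kg+b).
\]
The minimizer $b$ is unique. With $g$ we associate
\[
u=\psi^{-1}(g),\qquad v=Kg+b,\qquad f=\phi(v).
\]
Then $\int f=0$, and $J$ is $C^1$ with $J'(g)h=\int(u-Kf)h$. By Young's inequality, for every bounded $f_0$ with mean zero,
\begin{equation}\label{young}
J(g)\le\int\Psi^*(g)+\int\Phi^*(f_0)-\int f_0Kg,
\end{equation}
and equality holds for $f_0=f$.

\begin{Lem}\label{lemexp}
Let $\gamma\ge1$. There is a constant $c_*$ with the following property. Let $f_0$ be a $V$-source and $g_0$ a $U$-source at $(\xi,\delta')$ with $\delta'\approx\delta$. Let $f_1=t^pf_0$ and $g_1=tg_0$ with $|t-1|\le\frac12$, and write $\|f_1\|_{\bp}^{\bp}=\A\mathsf x$, $\|g_1\|_{\bq}^{\bq}=\A\mathsf y$. Then
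\[
\int\Phi^*(f_1)+\Psi^*(g_1)=\A\Big(\frac{\mathsf x}{\bp}+\frac{\mathsf y}{\bq}\Big)+\hat\e\log\delta'+c_*\e+O\big(\e|\log\e|(|\mathsf x-1|+|\mathsf y-1|)\big)+o(\e).
\]
\end{Lem}

\begin{proof}
For $|s|\le\psi(T)$, Taylor's formula in the exponent gives
\[
\Psi^*(s)=\frac{|s|^{\bq}}{\bq}+\beta\e|s|^{\bq}\Big(\frac1{(q+1)^2}-\frac{\log|s|}{q(q+1)}\Big)+o(\e)|s|^{\bq}+O(\delta^\infty).
\]
After rescaling $g_1$, the logarithm produces the term $n\beta(q+1)^{-2}\A\mathsf y\,\e\log\delta'$. By dominated convergence, the rest of the second term contributes $\e$ times a smooth function of $t$, up to $o(\e)$. The function $\Phi^*$ is treated in the same way.
\end{proof}

\emph{Parameters.} Let $\pi=(\sigma,\xi)\in\R^k\times(\partial\Omega)^k$, with the metric $|d\sigma|^2+\delta^{-2}|d\xi|^2$. Put
\[
\delta_i=\delta e^{\sigma_i},\quad U_i=U_{\xi_i,\delta_i},\quad V_i=V_{\xi_i,\delta_i},\quad\omega_i=\delta+|x-\xi_i|,\quad W_\pi=\sum_i\tau_iU_i^q,
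\]
and let $d$ be the minimum of $r_0$ and the mutual distances of the $\xi_i$. Let $\Sigma=\R^k$ in (S1) and (S2) when $q<n$, and $\Sigma=\R(1,\dots,1)$ in all other cases. Write $\sigma=\sigma'+\sigma''$ with $\sigma'\in\Sigma$ and $\sigma''\perp\Sigma$. In (S3) the only parameter is $\sigma\in\Sigma$.

Choose radial $z_0,z_1\in C_c^\infty(\R^n)$ with $\int U^qz_0=0$, $\int U^q\,y\cdot\nabla z_0\ne0$ and $0\le z_1\not\equiv0$. Let $\Pi_i$ be the orthogonal projection onto $T_{\xi_i}\partial\Omega$, and set
\[
Z_i(x)=\delta_i^{-\frac n{q+1}}\big(z_0(y),z_1(y)\Pi_iy\big),\quad y=\frac{x-\xi_i}{\delta_i},\qquad\Lc_i(g,\pi)=\int_\Omega gZ_i .
\]
The limiting moment map
\begin{equation}\label{mom}
(\xi,\delta)\longmapsto\int_{\R^n_+}U^q_{\xi,\delta}\,(z_0,z_1y'),\qquad\xi\in\partial\R^n_+,
\end{equation}
vanishes at $(0,1)$, and its differential there is diagonal and invertible.

For $\eta\in(0,1)$ let $\mathsf d_1=(|\sigma'|-\eta)_+$ and $\mathsf d_2=(|\sigma''|-\eta)_+$. Let $\mathsf d_3=\delta^{-1}(d_\e-|\xi_1-\xi_2|)_+$ in (S2), and $\mathsf d_3=0$ otherwise. The penalized functional is
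\[
I(g,\pi)=J(g)+\frac1{\bq}\sum_i|\Lc_i(g,\pi)|^{\bq}+P(\pi),\qquad P=\e^{-2}\big(-\mathsf d_1^2+\mathsf d_2^2+\mathsf d_3^2\big).
\]
We work where
\[
D(g,\pi):=\|g-W_\pi\|_{\bq}+\mathsf d_1+\mathsf d_2+\mathsf d_3\le r_1 ,
\]
for a small fixed $r_1>0$. Near this set $I$ is $C^1$, and $D$ is Lipschitz uniformly in $\e$. With $\lambda_i=|\Lc_i|^{\bq-2}\Lc_i$ and $\zeta=\sum_i\lambda_i\cdot Z_i$,
\begin{equation}\label{dI}
\partial_gI(g,\pi)h=\int(u+\zeta-Kf)h .
\end{equation}
In (S3) the function $u+\zeta-Kf$ is equivariant, so nothing is lost by testing only with equivariant $h$.

\section{Reduction to a problem for the parameters}

The aim of this section is the following result.

\begin{Prop}\label{propcrit}
Let $r_1$ be small and $\eta\in(0,1)$. For all small $\e$, the functional $I$ has a critical point such that $D\to0$ and $P=O(\e^2)$. In {\rm(S1)} and {\rm(S2)} it satisfies
\begin{equation}\label{upper}
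I\le k\big(E+\hat\e\log\delta+c_*\e-\hat\e\big)+o(\e).
\end{equation}
\end{Prop}

\subsection{Compactness near the bubbles}
The \emph{rescaling} at $\xi_i$ of $w\in L^s(\Omega)$ is the function $\tau_i\delta_i^{n/s}w(\Theta_i^{-1}(\delta_i\,\cdot))$, where $\Theta_i$ is the flattening map at $\xi_i$. The inverse operation, restricted to the chart, is called \emph{transplanting}. We use two facts, which also hold with $p$ and $q$ exchanged.
\begin{itemize}
\item For fixed $w\in L^{\bq}(\R^n_+)$, the image under $K$ of the transplant of $w$ differs from the transplant of $K_0w$ by $o(1)$ in $L^{p+1}$. For $w\in C_c$ this follows from Lemma \ref{lemG} and dominated convergence, and in general by density.
\item If $h$ is bounded in $L^{\bq}(\Omega)$ and its rescalings converge weakly to $w$, then the rescalings of $Kh$ converge to $K_0w$ weakly in $L^{p+1}$ and locally in measure. This follows from the first fact by duality, and from Rellich's theorem.
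\end{itemize}

Consider a sequence with $D\le r_1$. Let $w_i\in L^{\bq}(\R^n_+)$ be the weak limit of the rescalings of $g$ at $\xi_i$, and put
\[
N_i=\|w_i\|_{\bq}^{\bq},\qquad N_0=\lim\|g\|_{\bq}^{\bq}-\sum_{i=1}^kN_i .
\]
Then $\|w_i-U^q\|_{\bq}\le r_1$ and $0\le N_0\le Cr_1$.

\begin{Lem}\label{lemsplit}
$\displaystyle\limsup\int_\Omega|v|^{p+1}\le\sum_i\|K_0w_i\|_{p+1}^{p+1}+CN_0^{\varsigma}$.
\end{Lem}

\begin{proof}
Let $h$ be $g$ minus the transplants of the $w_i$. The rescalings of $Kh$ tend to zero locally in measure. The transplants of $K_0w_i$ tend to zero in $L^p(\Omega)$, so \eqref{const} gives $|b|\le C\|Kh\|_{p+1}+o(1)$. By the Brezis-Lieb lemma,
\[
\int|v|^{p+1}\le\sum_i\|K_0w_i\|_{p+1}^{p+1}+C\|Kh\|_{p+1}^{p+1}+o(1).
\]
Let $z=K(|Kh|^{p-1}Kh)$. Its rescalings tend to zero weakly in $L^{q+1}$ and locally in measure. Hence $\|Kh\|_{p+1}^{p+1}=\int zh=\int zg+o(1)$. Moreover, there are sets $O\subset\Omega$ with $\|z\|_{L^{q+1}(O)}\to0$ whose indicator functions tend to $1$ locally in measure in each rescaled variable. By weak lower semicontinuity, $\liminf\int_O|g|^{\bq}\ge\sum_iN_i$. Therefore
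\[
\int zg\le\|z\|_{q+1}N_0^{1/\bq}+o(1)\le C\|Kh\|_{p+1}^pN_0^{1/\bq}+o(1),
\]
and $\|Kh\|_{p+1}\le CN_0^{1/\bq}+o(1)$.
\end{proof}

\begin{Lem}\label{lemcomp}
Let $r_1$ be small. If $D\le r_1$, $\|I'\|\to0$ and $\limsup I\le kE$, then $D\to0$ and $P=O(\e^2)$.
\end{Lem}

\begin{proof}
The gradient of $I-P$ in $\pi$ is bounded, while $|\nabla P|\ge c\e^{-2}(\mathsf d_1+\mathsf d_2+\mathsf d_3)$. Hence $\mathsf d_j=O(\e^2)$ and $P=O(\e^2)$.

By \eqref{dI}, $u+\zeta-Kf-a\to0$ in $L^{q+1}$ for some bounded constants $a$. The rescalings of $v$ converge locally in measure to $K_0w_i$. Those of $Kf$, and then those of $u$ and $g$, therefore converge locally in measure as well. We pass to the limit in the rescaled equation and test it with $w_i$. Writing $L_i=\lim|\Lc_i|^{\bq}$, we get
\begin{equation}\label{neh0}
N_i+L_i=\|K_0w_i\|_{p+1}^{p+1}.
\end{equation}
On the other hand, testing \eqref{dI} with $g$ and using \eqref{trunc} and Lemma \ref{lemsplit},
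\[
N_0+\sum_i(N_i+L_i)=\lim\int fv\le\sum_i\|K_0w_i\|_{p+1}^{p+1}+CN_0^\varsigma .
\]
So $N_0\le CN_0^\varsigma$, and $N_0=0$ if $r_1$ is small. By uniform convexity, $g$ differs from the sum of the transplants of the $w_i$ by $o(1)$ in $L^{\bq}$. Since $\frac1{\bq}-\frac1{p+1}=\frac2n$, \eqref{neh0} gives $\lim I=\frac2n\sum_i(N_i+L_i)$.

Lemma \ref{lemU}(ii) and \eqref{neh0} imply $N_i\ge\A$. The bound on $I$ thus forces $N_i=\A$ and $L_i=0$, and $w_i$ is an extremal. So $w_i$ is one of the functions $U^q_{\xi,\delta}$, with $(\xi,\delta)$ close to $(0,1)$ and vanishing moments. The map \eqref{mom} is locally injective, hence $w_i=U^q$.
\end{proof}

\subsection{The test family}
For a small $t_0>0$ let
\[
Q=\{(t,s)\in\R^k\times\Sigma:\ |t_i-1|\le t_0,\ |s|\le\eta+r_1/4\},\qquad\mathbf 1=(1,\dots,1).
\]
In (S3) we also require $t_1=\dots=t_k$.

\begin{Lem}\label{lemtest}
If $t_0$ is small, there is a continuous map $\mathfrak h:Q\to\{D\le r_1/2\}$ with $\sigma'=s$, $\mathsf d_2=\mathsf d_3=0$ and $\|g-\sum_i\tau_it_iU_i^q\|_{\bq}\to0$, such that uniformly on $Q$
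\[
I\circ\mathfrak h\le kE-c|t-\mathbf 1|^2+P+o(1).
\]
In {\rm(S1)} and {\rm(S2)}, $I\circ\mathfrak h$ also satisfies \eqref{upper}.
\end{Lem}

\begin{proof}
In (S3) take $\sigma=s$ and $g=t_1W_\pi$. Then $\Lc_i\to0$ and
\[
J(g)\to k\A\Big(\frac{t_1^{\bq}}{\bq}-\frac{t_1^{p+1}}{p+1}\Big),
\]
which has a nondegenerate maximum $kE$ at $t_1=1$.

In (S1) and (S2) let $\xi_1$ be a maximum point of $H$. In (S2) choose $\xi_2$ with $|\xi_1-\xi_2|=\sqrt{d_\e}$, so that $U(d/\delta)=o(\e)$ and $H(\xi_2)\to\mathcal H$. Take
\[
\sigma=s-\tfrac{q+1}n(\log t_1,\dots,\log t_k)''.
\]
If $q\ge n$, this choice makes $t_i\delta_i^{n/(q+1)}$ independent of $i$. Let $\bar U_i$ and $\bar V_i$ be the compositions with $\Theta_i$ of $U_{0,\delta_i}$ and $V_{0,\delta_i}$, both restricted to the half-ball of radius $r_0$ and extended by zero. Put
\[
g=\sum_i\tau_it_i\bar U_i^q-c_g,\qquad f_0=\sum_i\tau_it_i^p\bar V_i^p-c_f,
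\]
where the constants make the means vanish. By \eqref{mass}, $|c_g|\le Cm$ and $|c_f|\le C\tilde m$.

If $q<n$, then $|c_g|^{\bq}\le C\delta^{n/q}=o(\e)$. If $q\ge n$, the masses cancel up to their tails, so $|c_g|\le C\tilde m^q$ and $|c_g|^{\bq}\le Cm\tilde m=o(\e)$. By \eqref{small}, $|c_f|^{\bp}=o(\e)$ unless $n=3<p$. In that case $V^p$ is integrable and $|c_f|\le C(|t-\mathbf 1|\tilde m+m^p)$. So in all cases
\[
|c_f|^{\bp}\le C\delta^{3/5}|t-\mathbf 1|+o(\e).
\]
The constants do not affect $\int f_0Kg$. They change the other terms in \eqref{young} by $O(m\tilde m+|c_g|^{\bq}+|c_f|^{\bp})$.

Since $\Phi^*$ and $\Psi^*$ are even and increasing on $(0,\infty)$, overlapping bubbles of opposite signs only lower these other terms. Since $V_2\le Cm|x-\xi_2|^{2-n}$, \eqref{conv} shows that the cross terms in $\int f_0Kg$ are bounded by
\begin{equation}\label{cross}
C\int V_1^pV_2+C\int V_2^pV_1\le CU(d/\delta).
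\end{equation}
Cutting the bubbles at radius $r_0$ changes their norms and their pairing in the half-space by $O(m\tilde m)$. Lemmas \ref{lemcurv}(ii) and \ref{lemexp} now give
\[
J(g)\le\sum_i\Big[\A\Big(\frac{t_i^{\bq}}{\bq}-\frac{t_i^{p+1}}{p+1}\Big)+\hat\e(\log\delta+\sigma_i-e^{\sigma_i})+c_*\e\Big]+C\e^{3/5}|t-\mathbf 1|+o(\e).
\]
The first term in the bracket is at most $E-c(t_i-1)^2$, and half of this gain absorbs $C\e^{3/5}|t-\mathbf 1|$ up to $O(\e^{6/5})$. Also $\sigma_i-e^{\sigma_i}\le-1$ and $P\le0$. Finally $\Lc_i=O(\e)$ because \eqref{mom} vanishes at $(0,1)$, so $|\Lc_i|^{\bq}=o(\e)$.
\end{proof}

\subsection{Proof of Proposition \ref{propcrit}}

{\bf Step 1.} Let $A_i=\int_{B_{d/4}(\xi_i)}|g|^{\bq}$. Along $\mathfrak h$ we have $A_i=t_i^{\bq}\A+o(1)$ and $\sigma'=s$. By degree theory, every continuous $\mathfrak h':Q\to\{D\le r_1\}$ that agrees with $\mathfrak h$ on $\partial Q$ passes through a point where $\sigma'=0$ and $A_i=\A$ for all $i$.

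At such points $P\ge0$, $N_i\le\A$ and $N_0\ge\sum_i(\A-N_i)$. By Lemmas \ref{lemsplit} and \ref{lemU}(ii),
\[
\liminf I\ge\sum_i\Big(\frac{N_i}{\bq}-\frac{\A(N_i/\A)^\varsigma}{p+1}\Big)+\frac{N_0}{\bq}-CN_0^\varsigma\ge kE-CN_0^2+\frac{N_0}{\bq}-CN_0^\varsigma\ge kE
\]
if $r_1$ is small. Thus $\max I\circ\mathfrak h'\ge kE-o(1)$, uniformly in $\mathfrak h'$. On the other hand, Lemma \ref{lemtest} gives $I\circ\mathfrak h\le kE-c_1$ on $\partial Q$, with $c_1>0$ independent of $\e$.

{\bf Step 2.} For fixed $\e$, the Palais-Smale condition holds in $\{D\le r_1\}$. Indeed, along a Palais-Smale sequence the parameters, the $\lambda_i$ and the constants converge up to a subsequence. Since $\phi$ grows like $t^{p/2}$, $f$ converges in $L^{\bp}$. By \eqref{dI}, $u$ then converges in $L^{q+1}$, and $g=\psi(u)$ converges in $L^{\bq}$.

{\bf Step 3.} By Lemma \ref{lemcomp}, there is $c_0>0$ such that for small $\e$ we have $\|I'\|\ge c_0$ wherever $r_1/2\le D\le r_1$ and $I\le kE+c_0$. A pseudo-gradient trajectory that crosses this region therefore loses at least a fixed amount $c_2>0$ of energy.

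Let $c_3=\frac13\min\{c_1,c_2\}$. Suppose that $I$ has no critical point with $D\le r_1$ and $I\le\max I\circ\mathfrak h$. We deform $\mathfrak h$ by the pseudo-gradient flow, stopping at the level $kE-c_3$. Since $\max I\circ\mathfrak h\le kE+o(1)$, no trajectory leaves $\{D\le r_1\}$. By Step 2 all trajectories reach that level within a bounded time, and the image of $\partial Q$ does not move. This contradicts Step 1.

Hence there is such a critical point. Lemmas \ref{lemcomp} and \ref{lemtest} give its properties. \qed

\section{Reduced Problem}

Let $(g,\pi)$ be the critical point just found. By \eqref{dI} there is a constant $a$ such that $\tilde u:=u+\zeta=Kf+a$. Thus
\begin{equation}\label{proj}
-\Delta\tilde u=\phi(v),\qquad-\Delta v=\psi(\tilde u-\zeta)\ \text{ in }\Omega,\qquad\partial_\nu\tilde u=\partial_\nu v=0\ \text{ on }\partial\Omega .
\end{equation}
The growth exponents $(p/2,q)$ are subcritical, so the usual bootstrap gives $\tilde u,v\in C^2(\overline\Omega)$. We know that $\|g-W_\pi\|_{\bq}\to0$, and hence $\lambda_i\to0$. In (S3), $a=b=0$.

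Put $\Lambda_i=-\lambda_i\cdot\partial_{\sigma_i}\Lc_i$. Criticality in $\sigma$ gives
\begin{equation}\label{Lam}
\Lambda_i=\partial_{\sigma_i}P\ \text{ in (S1) and (S2)},\qquad\sum_i\sigma_i'\Lambda_i\le0\ \text{ in all settings}.
\end{equation}
We shall show that $\zeta=0$. The constants $c,C$ in this section do not depend on $\eta$.

\subsection{Pointwise estimates}

\begin{Lem}\label{lempt}
We have $|a|^q\le Cm$, $|b|^p\le C\tilde m$ and, for $j=0,1$,
\[
|\nabla^j(\tilde u-a)|\le C\sum_iU_i\omega_i^{-j},\qquad|\nabla^j(v-b)|\le C\sum_iV_i\omega_i^{-j}\quad\text{in }\Omega .
\]
In particular $|u|,|v|<T$. Whenever $\delta\ll l\ll d$, the functions $\tau_iKf$ and $\tau_iKg$ satisfy \eqref{asy} in $B_l(\xi_i)$, with the bubbles $U_i$ and $V_i$.
\end{Lem}

\begin{proof}
Let $w=|Kg|$, $\mathbf V=\sum_iV_i$ and $\mathcal Tw=\I_0((\I_0w^p)^q)$. Since $\Omega$ is bounded, $\int|h|\le C\I_0h$ pointwise. So \eqref{const} allows us to absorb $a$ and $b$, and we get
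\[
|Kf|\le C\I_0(w^p)+O(\delta^\infty),\qquad w\le C\I_0(|Kf|^q+|\zeta|^q)+O(\delta^\infty)\le C\mathcal Tw+C\mathbf V .
\]
The function $w_0=(w-\mathbf V)_+$ tends to zero in $L^{p+1}$, and $\mathcal T\mathbf V\le C\mathbf V$ by \eqref{conv}. Hence $w\le C\mathcal Tw_0+C\mathbf V$.

For $0<\theta\le\frac n{q+1}$ let
\[
\mathbf W_\theta=\sum_i\delta^{\theta}\omega_i^{-\frac n{p+1}-\theta},\qquad\text{so that}\quad\mathbf V\approx\mathbf W_{n/(q+1)}\le C\mathbf W_\theta .
\]
We use Hedberg's inequality \cite{He}
\[
\I_0h\le C\|h\|_s^{2s/n}(\mathcal Mh)^{1-2s/n},\qquad1<s<n/2,
\]
where $\mathcal M$ is the maximal function. For small $\theta$, the functions $\mathbf W_\theta^p$ and $\mathbf W_\theta^\varsigma$ are comparable to sums of powers of the $\omega_i$ with exponents in $(-n,0)$. Their maximal functions are therefore bounded by constant multiples of themselves. Let $\mathsf M=\sup w/\mathbf W_\theta<\infty$. Hedberg's inequality with $s=\bp$, and then with $s=\bq$, gives
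\[
(\I_0w_0^p)^q\le o(1)(\mathsf M\mathbf W_\theta)^{\varsigma},\qquad\mathcal Tw_0\le o(1)\,\mathsf M\mathbf W_\theta .
\]
Thus $\mathsf M\le C+o(1)\mathsf M$, and $w\le C\mathbf W_\theta$.

The elementary estimates for convolutions of powers give $\mathcal T\mathbf W_\theta\le C\mathbf W_{\theta'}$ with $\theta'=\min\{pq\theta,\frac n{q+1}\}$. The exceptions are at most two values of $\theta$ that produce a logarithm, and we avoid them by decreasing $\theta$ slightly. Since $pq>1$, finitely many iterations of $w\le C\mathcal Tw+C\mathbf V$ give $w\le C\mathbf V$. The other bounds follow from \eqref{const}, \eqref{mass}, \eqref{conv} and Lemma \ref{lemG}(i).

By the gradient bounds, the rescalings of $u$ and $v$ converge locally uniformly to $U$ and $V$. Let $\Omega_i$ be the set of points for which $\xi_i$ is the nearest centre. Then $\tau_ig1_{\Omega_i}$ is a $U$-source at $(\xi_i,\delta_i)$. Lemma \ref{lemproj} gives the expansion of $\tau_iKg$, because the other cells contribute $o(V_i\omega_i^{-j})$ in $B_l(\xi_i)$. The same expansion on a scale $l'$ with $l\ll l'\ll d$ shows that $\tau_if1_{\Omega_i}$ is a $V$-source. This gives the expansion of $\tau_iKf$.
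\end{proof}

\subsection{The balancing conditions}
Let $\chi_i$ be a radial cut-off function, equal to $1$ on $B_{d/4}(\xi_i)$ and supported in $B_{d/2}(\xi_i)$, with $|\nabla\chi_i|\le C/d$. Put
\[
\mathcal B=U(d/\delta)+|a|^{q+1}+|b|^{p+1}.
\]
When $\gamma\ge1$ we have $d\ge d_\e/2$, so $U(d/\delta)\le C\e$.

\begin{Lem}\label{lempoh}
{\rm(i)} If $\gamma\ge1$, then
\[
\Lambda_i=-\hat\e+H(\xi_i)\kappa(\delta_i)+\frac{na}{q_\e+1}\int\chi_ig+\frac{nb}{p_\e+1}\int\chi_if+O(\mathcal B)+o(\e).
\]
The sum over $i$ of the two integral terms is $O(\mathcal B)$. If $q<n$, each of them is $o(\e)$.

{\rm(ii)} For a symmetric configuration with $\gamma<1$, $\Lambda_i=-\hat\e+\mathcal H\kappa(\delta_i)+o(\e+\delta^\gamma)$.
\end{Lem}

\begin{proof}
In the coordinates at $\xi_i$ let $Y=(x',\,x_n+x'\cdot\nabla\rho-\rho)$. This field is tangent to $\partial\Omega$, $\operatorname{div}Y=n$, and $M:=DY+DY^T-2\,\mathrm{Id}=S+O(|x|^2)$. Let $\chi$ be a cut-off function near $\xi_i$, and let $Y_\chi=\chi Y$. Multiply the equations \eqref{proj} by $Y_\chi\cdot\nabla v$ and $Y_\chi\cdot\nabla\tilde u$ respectively. Integration by parts gives
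\[
\int g\,Y_\chi\cdot\nabla\zeta=\int\operatorname{div}Y_\chi\,(\Phi(v)+\Psi(u))+\int\big(DY_\chi+DY_\chi^T-\operatorname{div}Y_\chi\,\mathrm{Id}\big)\nabla\tilde u\cdot\nabla v .
\]
Multiplying them instead by $\chi(v-b)$ and $\chi(\tilde u-a)$, we find
\begin{align*}
(p_\e+1)\int\chi\Phi(v)&=\int\chi\nabla\tilde u\cdot\nabla v+b\int\chi f+\int(v-b)\nabla\chi\cdot\nabla\tilde u,\\
(q_\e+1)\int\chi\Psi(u)&=\int\chi\nabla\tilde u\cdot\nabla v+a\int\chi g+\int(\tilde u-a)\nabla\chi\cdot\nabla v-\int\chi g\zeta .
\end{align*}
Since $\partial_{\sigma_i}Z_i=-\frac n{q+1}Z_i-x\cdot\nabla Z_i$ and $\lambda_i\to0$,
\[
\int\chi g\Big(Y\cdot\nabla\zeta+\frac{n\zeta}{q_\e+1}\Big)=\Lambda_i+o(\e+\delta).
\]
Moreover $\int\chi\nabla\tilde u\cdot\nabla v\to\A$ and $\frac n{p_\e+1}+\frac n{q_\e+1}-(n-2)=-n\mu\e+O(\e^2)$. Altogether,
\begin{equation}\label{poh}
\Lambda_i=-\hat\e+\int\chi M\nabla\tilde u\cdot\nabla v+\frac{na}{q_\e+1}\int\chi g+\frac{nb}{p_\e+1}\int\chi f+\mathcal R+o(\e+\delta),
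\end{equation}
where
\begin{equation}\label{R}
\begin{split}
\mathcal R={}&\int(Y\cdot\nabla\chi)\big(\Phi(v)+\Psi(u)-\nabla\tilde u\cdot\nabla v\big)
+\int\nabla\chi\cdot\big((Y\cdot\nabla\tilde u)\nabla v+(Y\cdot\nabla v)\nabla\tilde u\big)\\
&+\frac n{p_\e+1}\int(v-b)\nabla\chi\cdot\nabla\tilde u+\frac n{q_\e+1}\int(\tilde u-a)\nabla\chi\cdot\nabla v .
\end{split}
\end{equation}

(i) Take $\chi=\chi_i$. We have
\[
\int_{|x-\xi_i|>d/4}\big(U_iV_i\omega_i^{-2}+U_i^{q+1}+V_i^{p+1}\big)\le CU(d/\delta),
\]
so Lemma \ref{lempt} gives $\mathcal R=O(\mathcal B)$. Lemma \ref{lemcurv}(i) evaluates the term with $M$. Since $\int g=0$, we have $a\sum_i\int\chi_ig=-a\int(1-\sum_i\chi_i)g$, which is $O(\mathcal B)$ by Young's inequality. The same applies to $b$ and $f$. If $q<n$, then $|a|m+|b|\tilde m\le C(m^{\bq}+\tilde m^{\bp})=o(\e)$.

(ii) Take $\chi=\chi_0(|x-\xi_i|/t)$, with a fixed profile $\chi_0$ and a fixed small $t$. Let $m_i=\delta_i^{n/(q+1)}$, so that $m_i^{p+1}=\delta_i^\gamma$. By Lemma \ref{lempt} and dominated convergence,
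\[
v/m_i\to v_*:=m_*\mathcal G,\qquad\tilde u/m_i^p\to u_*:=K(|v_*|^{p-1}v_*)
\]
in $C^1$ away from the points $\xi_1,\dots,\xi_k$. Hence $\delta_i^{-\gamma}\mathcal R\to\mathcal R_*(t)$. Here $\mathcal R_*(t)$ is the expression \eqref{R} formed with $u_*,v_*$ and the exponents $p,q$, with $a=b=0$ and without the term $\Psi(u)$.

The term with $M$ in \eqref{poh} is $O(t^{1-\gamma}\delta^\gamma)$. The first two terms in \eqref{poh}, including their errors, depend on $t$ only through $o(\delta^\gamma)$. Comparing two values of $t$ therefore shows that $\mathcal R_*(t)$ is bounded as $t\to0$. Lemma \ref{lemR} identifies its limit, and (ii) follows.
\end{proof}

\subsection{Expansion of the energy from below}

\begin{Prop}\label{proplow}
In {\rm(S1)} and {\rm(S2)},
\[
I\ge\sum_i\big(E+\hat\e\log\delta_i+c_*\e-H(\xi_i)\kappa(\delta_i)\big)+c\mathcal B-o(\e).
\]
\end{Prop}

\begin{proof}
{\bf Step 1. Separation of the bubbles.} Put
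\[
g_i=\tau_ig\,1_{\Omega_i\cap B_{r_0}(\xi_i)},\qquad f_i=(\tau_if)_+1_{B_{r_0}(\xi_i)}.
\]
Let $i'$ be the other index. Terms containing it are absent if $k=1$. The $g_i$ are $U$-sources and $|g-\sum_i\tau_ig_i|\le Cm$. Hence
\begin{equation}\label{vsplit}
\tau_iv=Kg_i-Kg_{i'}+\tau_ib+O(m),\qquad cV_i-Cm\le Kg_i\le CV_i .
\end{equation}
It follows that $(\tau_if)_+\le C(V_i^p+\tilde m)$ and $|f-\sum_i\tau_if_i|\le C\tilde m$. Together with Lemma \ref{lempt}, this shows that the $f_i$ are $V$-sources. Errors of size $m\tilde m$ are $o(\e)$, so
\[
\int fKg=\sum_i(Q_i-X_i)+o(\e),\qquad Q_i=\int f_iKg_i,\qquad X_i=\int f_iKg_{i'} .
\]
By \eqref{vsplit}, $f_i\ge cV_i^p-C\tilde m$ in $B_{c'd}(\xi_i)$ for a small fixed $c'$. Also $\int_{B_{c'd}(\xi_i)}V_i^pV_{i'}\ge cU(d/\delta)$. With \eqref{cross} we obtain
\[
cU(d/\delta)-o(\e)\le X_i\le CU(d/\delta)+o(\e).
\]
This is also true for $k=1$, where $X_1=0$ and $d=r_0$.

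Outside the balls $B_{r_0}(\xi_i)$ we have $u=a+O(\tilde m)$ and $v=b+O(m)$. This region contributes at least $c(|a|^{q+1}+|b|^{p+1})-o(\e)$ to $\int\Psi^*(g)+\Phi^*(f)$. The case of equality in \eqref{young} thus gives
\[
J(g)\ge\sum_i\Big(\int\Phi^*(f_i)+\int\Psi^*(g_i)-Q_i\Big)+c\mathcal B-o(\e).
\]
Write $\|f_i\|_{\bp}^{\bp}=\A\mathsf x_i$ and $\|g_i\|_{\bq}^{\bq}=\A\mathsf y_i$, so that $\mathsf x_i,\mathsf y_i\to1$. By Lemmas \ref{lemcurv}(ii) and \ref{lemU}(ii),
\begin{equation}\label{Qi}
Q_i=\A\mathsf x_i^{1/\bp}\mathsf y_i^{1/\bq}-\mathcal D_i+H(\xi_i)\kappa(\delta_i)+o(\e),\qquad0\le\mathcal D_i\to0 .
\end{equation}
The function $\mathsf x/\bp+\mathsf y/\bq-\mathsf x^{1/\bp}\mathsf y^{1/\bq}$ has the critical value $2/n$ at $(1,1)$. Put $\theta_i=|\mathsf x_i-1|+|\mathsf y_i-1|$. Lemma \ref{lemexp} and $P=O(\e^2)$ yield
\begin{equation}\label{low}
I\ge\sum_i\Big(E+\hat\e\log\delta_i+c_*\e-H(\xi_i)\kappa(\delta_i)+\mathcal D_i+\frac{|\Lc_i|^{\bq}}{\bq}-C\theta_i^2\Big)+c\mathcal B-o(\e).
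\end{equation}

{\bf Step 2. The amplitudes.} Multiply $v=Kg+b$ by $\tau_if_i$, and $u=Kf+a-\zeta$ by $\tau_ig_i$. This gives
\[
\A\mathsf x_i=Q_i+O(\e|\log\e|+|b|\tilde m),\qquad\A\mathsf y_i=Q_i-|\Lc_i|^{\bq}+O(\e|\log\e|+|a|m).
\]
We insert \eqref{Qi}. The map $(\mathsf x,\mathsf y)\mapsto(\mathsf x-\mathsf x^{1/\bp}\mathsf y^{1/\bq},\,\mathsf y-\mathsf x^{1/\bp}\mathsf y^{1/\bq})$ is a local diffeomorphism at $(1,1)$, because $1/\bp+1/\bq\neq1$. Hence
\[
\theta_i\le C\big(\e|\log\e|+\mathcal D_i+|\Lc_i|^{\bq}+|a|m+|b|\tilde m\big).
\]
By \eqref{small}, $(b\tilde m)^2\le C\tilde m^{2\bp}=o(\e)$. In view of \eqref{low}, it remains to prove that
\begin{equation}\label{am}
(am)^2=o(|a|^{q+1}+\e).
\end{equation}

{\bf Step 3. Proof of \eqref{am}.} For $q<n$ we have $|a|m=o(\e)$. Let $q\ge n$, so that $k=2$. By Lemma \ref{lempt} and dominated convergence,
\[
0=\int g=m_*\big(\delta_1^{\frac n{q+1}}-\delta_2^{\frac n{q+1}}\big)+O(|a|^q)+o(m),
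\]
and therefore
\begin{equation}\label{bal}
|\sigma''|\,m\le C|a|^q+o(m).
\end{equation}
If $|a|^q/m$ stays away from zero, then $(am)^2=O(|a|^{2q+2})$ and \eqref{am} holds.

Otherwise $|a|^q=o(m)$ along a subsequence, and $\sigma''\to0$. Then $\mathsf d_2$ vanishes near $\pi$, so $\Lambda_1=\Lambda_2$ by \eqref{Lam}. Also $\int(\chi_1-\chi_2)g\ge cm$. Subtracting the two identities of Lemma \ref{lempoh}(i), we get
\[
|a|m\le C(\e+|a|^{q+1}+\tilde m^{\bp}).
\]
As $|a|^{q+1}=o(|a|m)$, this gives $|a|m=O(\e^{3/5})$, and \eqref{am} holds again.
\end{proof}

\subsection{Existence of the solutions}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Let $h_i=1-H(\xi_i)/\mathcal H\ge0$, so that $H(\xi_i)\kappa(\delta_i)=\hat\e(1-h_i)e^{\sigma_i}+o(\e)$. Comparing Proposition \ref{proplow} with \eqref{upper}, we obtain
\begin{equation}\label{key}
\sum_ih_i+\frac{\mathcal B}\e\le C\sum_i(e^{\sigma_i}-1-\sigma_i)+o(1)\le C|\sigma|^2+o(1).
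\end{equation}
Recall that $|\sigma'|,|\sigma''|\le\eta+o(1)$. We now take $\eta$ small.

If $q<n$, then $\sigma''=0$. If $q\ge n$, then $m^{\bq}=\delta^{n/q}\ge c\e$, so \eqref{bal} and \eqref{key} give $|\sigma''|^{\bq}\le C|\sigma|^2+o(1)$. Since $\bq<2$ and $\eta$ is small, $|\sigma''|\le|\sigma'|+o(1)$ in both cases.

Next we insert Lemma \ref{lempoh}(i) into \eqref{Lam}. The terms with $a$ and $b$ are $o(\e)$ if $q<n$. If $q\ge n$, only their sum enters, because $\sigma_1'=\sigma_2'$. Using \eqref{key}, we find
\[
0\ge\frac1{\hat\e}\sum_i\sigma_i'\Lambda_i\ge\sum_i\sigma_i'(e^{\sigma_i}-1)-C|\sigma|^3-o(1)\ge|\sigma'|^2-C|\sigma'|^3-o(1).
\]
For small $\eta$ this forces $\sigma\to0$. By \eqref{key}, $H(\xi_i)\to\mathcal H$ and $U(d/\delta)=o(\e)$, so $d/d_\e\to\infty$. Thus $P$ vanishes identically near $\pi$.

Criticality in $\pi$ now reads $\lambda_i\cdot\partial_{(\sigma_i,\xi_i)}\Lc_i=0$. In the scaled metric, the matrix $\partial_{(\sigma_i,\xi_i)}\Lc_i$ converges, up to sign, to the invertible differential of \eqref{mom}. Hence $\lambda_i=0$ and $\zeta=0$.

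By Lemma \ref{lempt} the truncation is inactive, so \eqref{proj} is \eqref{eq1}. The sequence $\e\to0$ was arbitrary, so this holds for all small $\e$. Concentration follows from $\|g-W_\pi\|_{\bq}\to0$, $\sigma\to0$ and Lemma \ref{lempt}. Setting (S2) gives (i), and setting (S1) gives (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
Let $\mathcal H>0$. Here $a=b=0$ and $d=r_0$, so Lemma \ref{lempoh} gives
\[
\Lambda_i=\hat\e\big(e^{\min\{\gamma,1\}\sigma_i}-1\big)+o(\e).
\]
By \eqref{Lam}, $\sigma\to0$, and $P$ vanishes near $\pi$. The tangential part of $\Lc_i$ is fixed by the stabilizer of $\xi_i$, so it is zero. The scalar parts of the $\tau_i\Lc_i$ are all equal. Criticality in $\sigma$ therefore gives $\lambda_i=0$, and we conclude as before.

Now let $\gamma<1$ and $\mathcal H<0$. Suppose that a sequence of equivariant solutions concentrates with some rate $\delta$. The rescaled solutions are bounded and converge to $(U,V)$. They solve the system with the factors $\delta^{-n\alpha\e/(p+1)}$ and $\delta^{-n\beta\e/(q+1)}$ in front of the nonlinearities. Passing to the limit in the sense of distributions, we see that both factors tend to $1$. So $\e\log\delta\to0$.

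Thus \eqref{trunc} holds with this $\delta$, the solutions satisfy \eqref{proj} with $\zeta=0$, and $\|g-W_\pi\|_{\bq}\to0$ with $\sigma=0$. The proofs of Lemmas \ref{lempt} and \ref{lempoh}(ii) use nothing else. We obtain $0=-\hat\e+\mathcal H\kappa(\delta)+o(\e+\delta^\gamma)$, which is impossible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
For (i), let $\Gamma$ be generated by the dihedral groups of the two $N$-gons, the coordinate reflections of $\R^{n-4}$, and the exchange of the two copies of $\mathbb C$. Let $\tau=-1$ on the exchange and $\tau=1$ on the other generators. For $N\ge2$ this is a symmetric configuration. We have $\mathcal H=1$ if $\gamma\ge1$. If $\gamma<1$, then $\mathcal H>0$ for large $N$ by Lemma \ref{lemsign}(i).

For (ii), let $\Gamma$ be generated by the rotation through $\pi/N$ in the plane of the circle, on which $\tau=-1$, and by the coordinate reflections that fix one vertex, on which $\tau=1$. Then $\mathcal H=1$.

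For (iii), take the group of coordinate reflections and $\xi_1=e_n$, and use Lemma \ref{lemsign}(ii). In each case Theorem \ref{th3} applies.
\end{proof}

\appendix

\section{Basic Estimates for the Projections}

\begin{proof}[\bf Proof of Lemma \ref{lemG}]
The bound $|G(x,y)|\le C|x-y|^{2-n}$ is \cite[Proposition 9]{DRW}. Elliptic estimates on balls of radius $|x-y|/2$ give the bound on the gradient.

Let $t=|x-y|\to0$. The functions $z\mapsto t^{n-2}G(y+tz,y)$ converge in $C^1$ away from the pole. The limit is a fundamental solution in $\R^n$, or in a half-space with the Neumann condition, and it is $O(|z|^{2-n})$. By Liouville's theorem it is the Green function of that domain. This gives the lower bound in (i). If $x,y\to\xi$, then $D\Theta\to\mathrm{Id}$, so the blow-up of $G_0(\Theta\,\cdot,\Theta y)$ has the same limit. This gives (ii).

The difference in (iii) has bounded Laplacian and normal derivative $O(|x-\xi|^{2-n})$, and it has no Dirac mass at $\xi$. Green's formula and (i) bound it by $C|x-\xi|^{3-n}$, with an extra logarithm if $n=3$. Rescaled Schauder estimates give the case $j=1$.
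\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lemproj}]
Since $U^q=O(r^{-n-s})$, we have
\[
\I_j(g-U^q_{\xi,\delta})\le o(1)V_{\xi,\delta}\,\omega^{-j}+Cm\quad\text{in }\Omega .
\]
With Lemma \ref{lemG}(i) and \eqref{conv}, this gives the two-sided bound on $Kg$.

Let $x\in B_l(\xi)$. The part of $\I_j(V_{\xi,\delta}^p+\tilde m)(x)$ that comes from $|y-\xi|>l'$ is bounded by a multiple of the right-hand side of \eqref{conv} at distance $l'$ from $\xi$. It is therefore $o(U_{\xi,\delta}\,\omega^{-j})$ at $x$. The same is true of the corresponding tail in the half-space, and of $\tilde m$. So in $\nabla^jKf(x)$ we may replace $f$ by $V_{\xi,\delta}^p1_{B_{l'}(\xi)}$.

By Lemma \ref{lemG}(ii) we may then replace $G$ by $G_0(\Theta\,\cdot,\Theta\,\cdot)$. In $B_{l'}(\xi)$, composition with $\Theta$ changes the bubbles and their gradients only by errors of the admissible size. Since $K_0V^p=U$, the first formula in \eqref{asy} follows. The same argument with $K_0U^q=V$ applies to $Kg$ and to $K_0\hat g$.
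\end{proof}

\section{Integrals in the Leading Term}

\begin{proof}[\bf Proof of Lemma \ref{lemcurv}]
(i) The region outside $B_l(\xi)$ contributes at most $C\delta\int_{l/\delta}^{1/\delta}U=o(\kappa(\delta))$. In $B_l(\xi)$, the term $O(|x|^2)$, the errors in \eqref{asy} and the change of variables by $\Theta$ all contribute $o(\kappa(\delta))$. What remains is
\[
2\delta\int_{\R^n_+\cap\{|y|<l/\delta\}}\big(D^2\rho(0)y'\cdot y'\big)\,y_n\,\frac{U'V'}{|y|^2}\,dy=H(\xi)\kappa(\delta)+o(\kappa(\delta)).
\]
Here we used $\int_{S^{n-1}_+}|y'|^2y_n=|S^{n-2}|/(n+1)$.

(ii) Let $w=(Kf)\circ\Theta^{-1}$ and $z=K_0\hat g$. In the flat variables the Dirichlet form has the matrix $A=D\Theta\,D\Theta^T$, and $\mathrm{Id}-A=S+O(|x|^2)$. Take a fixed cut-off function $\chi$, equal to $1$ on the ball of radius $3r_0$ and supported in the ball of radius $4r_0$. Then
\[
\int_\Omega fKg=\int\nabla z\cdot\nabla(\chi w),\qquad\int\hat fz=\int A\nabla w\cdot\nabla(\chi z)+\frac1{|\Omega|}\int_\Omega f\int\chi z .
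\]
By \eqref{mass} and \eqref{conv}, the last term and the terms with $\nabla\chi$ are $O(m\tilde m)=o(\kappa(\delta))$. So the difference of the two left-hand sides is $\int\chi(\mathrm{Id}-A)\nabla w\cdot\nabla z+o(\kappa(\delta))$. Now apply (i) and Lemma \ref{lemproj}.
\end{proof}

\begin{Lem}\label{lemR}
In the proof of Lemma \ref{lempoh}{\rm(ii)}, $\displaystyle\lim_{t\to0}\mathcal R_*(t)=\frac{n\,m_*^{p+1}}{k(q+1)}\,\mathcal H$.
\end{Lem}

\begin{proof}
By symmetry $\mathcal R_*(t)$ does not depend on $i$, so we work at $\xi_1=0$. Fix $\vartheta\in(\gamma,1)$. By Lemma \ref{lemG}(iii), $v_*=\mathsf b|x|^{2-n}+O(|x|^{2-n+\vartheta})$ with $\mathsf b=2c_nm_*$, and this expansion may be differentiated once.

Since $0<\gamma<n-2$, there is $\mathsf a$ with $-\Delta(\mathsf a|x|^{-\gamma})=\mathsf b^p|x|^{-\gamma-2}$. Near $0$, the function $u_*-\mathsf a|x|^{-\gamma}$ has Laplacian $O(|x|^{\vartheta-\gamma-2})$ and normal derivative $O(|x|^{-\gamma})$. By Green's formula and Lemma \ref{lemG}(i), it equals a constant plus $O(|x|^{\vartheta-\gamma})$. Rescaled elliptic estimates then give
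\[
\nabla u_*=\nabla(\mathsf a|x|^{-\gamma})+O(|x|^{\vartheta-\gamma-1}).
\]
Consequently, every term of $\mathcal R_*(t)$ except the last has the form $\mathrm{const}\cdot t^{-\gamma}+O(t^{\vartheta-\gamma})$.

For the last term, let $\bar\chi$ be the sum of the $k$ cut-off functions. Since $v_*$ is harmonic away from the $\xi_i$,
\[
\int u_*\nabla\bar\chi\cdot\nabla v_*=\int(1-\bar\chi)\nabla u_*\cdot\nabla v_*=\int(1-\bar\chi)|v_*|^{p+1}+\int v_*\nabla\bar\chi\cdot\nabla u_* .
\]
By \eqref{F}, this equals $m_*^{p+1}\mathcal H+\mathrm{const}\cdot t^{-\gamma}+O(t^{\vartheta-\gamma})$. As $\mathcal R_*(t)$ is bounded, the multiples of $t^{-\gamma}$ cancel.
\end{proof}

\begin{Lem}\label{lemsign}
Let $\gamma<1$.
\begin{enumerate}
\item[(i)] For the configuration of Theorem \ref{th2}{\rm(i)}, $\mathcal H\ge cN^{p+1}>0$ when $N$ is large.
\item[(ii)] For a fixed symmetric configuration, $\mathcal H\to-\infty$ as $p\downarrow\frac2{n-2}$.
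\end{enumerate}
\end{Lem}

\begin{proof}
(i) Away from the two circles, $\mathcal G/N$ converges locally uniformly to the difference of the averages of $G$ over them. This limit is unbounded near the circles, so it is not identically zero. Hence a fixed open set at positive distance from the circles contributes at least $cN^{p+1}$ to $\int|\mathcal G|^{p+1}$.

Let $t_N=N^{-1/(n-2)}$. In a fixed small neighbourhood of the circle of sign $\tau$, the points of the other circle contribute $O(N)$ to $\mathcal G$. Since $G\ge-C$, in this neighbourhood
\[
(\tau\mathcal G)_+\ge\sum_{\tau_i=\tau}(G(\cdot,\xi_i)-CN)_+,\qquad
|\mathcal G|^{p+1}\ge\sum_{\tau_i=\tau}(G(\cdot,\xi_i)-CN)_+^{p+1}\,1_{B_{t_N}(\xi_i)} .
\]
With $r=|x-\xi_i|$ and $\vartheta\in(\gamma,1)$, convexity and Lemma \ref{lemG}(iii) give
\[
(G(x,\xi_i)-CN)_+^{p+1}\ge(2c_nr^{2-n})^{p+1}-Cr^{-\gamma-2}\big(N+r^{2-n+\vartheta}\big).
\]
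We integrate over $B_{t_N}(\xi_i)\setminus\bigcup_{i'}B_t(\xi_{i'})$, subtract the divergent term in \eqref{F}, and let $t\to0$. Each point then contributes at least
\[
-C\big(t_N^{-\gamma}+Nt_N^{n-2-\gamma}\big)=-2CN^{p-\frac2{n-2}}.
\]
Therefore $\mathcal H\ge cN^{p+1}-CN^{p+1-\frac2{n-2}}$, which proves (i).

(ii) Lemma \ref{lemG}(iii) with $\vartheta=\frac12$ gives, uniformly for $\gamma\le\frac14$,
\[
\mathcal H=-\frac{k|S^{n-1}|(2c_n)^{p+1}}{2\gamma\,r_0^{\gamma}}+O(1).
\]
Since $\gamma\to0$ as $p\downarrow\frac2{n-2}$, the claim follows.
\end{proof}

\end{document}
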